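\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\mfs}{\mathfrak{S}}
\newcommand{\rmn}{\mathrm{N}}
\newcommand{\one}{\mathbf{1}}
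\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof for imaginary dihedral forms]
{A short proof of the Harris--Venkatesh conjecture for imaginary dihedral forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Harris--Venkatesh conjecture expresses the derived Hecke action on a
weight-one newform $f$ through the reductions of one algebraic unit. We give a
short proof of R.~Zhang's theorem that it holds for every imaginary dihedral
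$f$. Using the Frobenius isogeny and a lemma on lattices, we expand the trace of
$f(z)f^*(pz)$ directly in theta series of reductions of CM elliptic curves,
uniformly in $p$. A residue calculation and Mazur's theorem on the Eisenstein
ideal then turn this expansion into an elliptic unit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Harris--Venkatesh~\cite{hv} predict that the derived Hecke operators of a
weight-one modular form are all governed by a single unit. For forms induced
from an imaginary quadratic field this was proved by Zhang~\cite{zhang}. The
purpose of this article is to give a simpler proof.

Let $f=\sum a_nq^n$ be a cuspidal newform of weight $1$ on $\Gamma_1(N)$, let
$f^*=\sum\overline{a_n}q^n$, and let $R$ be the ring of integers of $\Q(f)$.
Write $\rho_f$ for the Artin representation of $f$, normalized with arithmetic
Frobenius elements. Let $E$ be the field that it cuts out, and $G=\Gal(E/\Q)$.
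The trace-free matrices
\[
  x_\sigma:=2\rho_f(\sigma)-\Tr\rho_f(\sigma)\qquad(\sigma\in G)
\]
span an $R$-module $M_{\Ad}$, on which $G$ acts by conjugation. Set
\[
  \calu(\Ad\rho_f):=\Hom_{R[G]}\bigl(M_{\Ad},\ \calo_E^\times\otimes R\bigr).
\]
Let $p\nmid N$ be a prime and $\sigma$ the Frobenius element of a prime of $E$
above $p$. For $u\in\calu(\Ad\rho_f)$, the element $u(x_\sigma)$ is fixed by
$\sigma$. Its reduction at that prime is therefore an element
$\Reg_{\F_p^\times}(u)\in\F_p^\times\otimes R$.

Let $\ell\geq5$ be a prime factor of $p-1$, write $\ell^t\Vert p-1$, and choose
a surjective homomorphism $\log_\ell:\F_p^\times\to\Z/\ell^t\Z$. This choice
cuts out a subcover $Y\to X_0(p)$ of $X_1(p)\to X_0(p)$ with group
$\Z/\ell^t\Z$, which is \'etale over $\Z_\ell$
\cite[Corollary~II.2.3]{mazur}. The image of its class in
$H^1(X_0(p)_{\Z/\ell^t\Z},\calo)$ is the \emph{Shimura class}. Serre duality
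turns it into a functional
\[
  \log_\ell\mfs_p:S_2\bigl(\Gamma_0(p),\Z_{(\ell)}\bigr)\longrightarrow\Z/\ell^t\Z,
\]
which we extend linearly to larger coefficient rings. When $\ell\nmid N$, it can
be applied to the $\ell$-integral cusp form
\[
  \calf_p:=\Tr^{Np}_p\bigl(f(z)f^*(pz)\bigr)\in S_2\bigl(\Gamma_0(p),\Q(f)\bigr).
\]

\begin{conjecture}[Harris--Venkatesh]
\label{conj:hv}
There exist $u\in\calu(\Ad\rho_f)$ and an integer $m\geq1$ such that
\[
  m\cdot\log_\ell\mfs_p(\calf_p)=\log_\ell\Reg_{\F_p^\times}(u)
\]
for all primes $p,\ell\geq5$ with $p,\ell\nmid N$ and $\ell\mid p-1$.
\end{conjecture}

The form $f$ is \emph{dihedral} if $\rho_f=\Ind_{G_K}^{G_\Q}\chi$ for a
quadratic field $K$, and \emph{imaginary dihedral} if $K$ can be taken
imaginary. Write $D_K$ for the discriminant of $K$. The first cases of the
conjecture were obtained under restrictions on ramification.

\begin{theorem}[{Darmon--Harris--Rotger--Venkatesh \cite[Theorem~1.2]{dhrv}}]
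Conjecture~\ref{conj:hv} holds for a dihedral form in each of the following
cases:
\begin{itemize}
\item $-D_K$ is an odd prime and $\chi$ is unramified;
\item $D_K$ is positive and odd, and the conductor of $\chi$ divides
$\sqrt{D_K}$.
\end{itemize}
\end{theorem}

Lecouturier~\cite{lecouturier-hv} used formulas for central $L$-values to obtain
the identity up to sign when $t=1$, $D_K$ is odd, and the ratio of $\chi$ to its
Galois conjugate is unramified. Zhang then removed every restriction for
imaginary $K$. His result is the one that we reprove.

\begin{theorem}[{Zhang \cite[Theorem~4]{zhang}}]
\label{thm:hv}
Conjecture~\ref{conj:hv} holds for every imaginary dihedral newform of
weight~$1$.
\end{theorem}

\begin{remark}
\label{rem:coeff}
As in \cite[Section~2]{hv} and \cite[Section~1.2]{dhrv}, our coefficient ring
contains the Fourier coefficients of $f$. In \cite{zhang} the unit group is
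written over the real subring $R_0\subset R$ generated by the character of
$\Ad\rho_f$. The left side of Conjecture~\ref{conj:hv} is nevertheless an element
of $R/\ell^tR$, and complex conjugation multiplies it by
$-\det\rho_f(\Frob_p)^{-1}$ (compare \cite[Remark~1.2]{lecouturier-hv}). To
compare it with a unit over $R_0$, one takes a trace. We deduce this version in
Section~\ref{sec:descent}. It is the identity exactly as printed in \cite{zhang}
whenever the left side comes from $R_0$, which that identity presupposes.
\end{remark}

\section*{Ingredients of the main theorem}

The proof in \cite{zhang} replaces $f\otimes f^*$ by a carefully constructed
vector, the optimal form, whose specializations are quaternionic theta lifts. It
shows that this vector has a nonzero invariant period, and returns to
$f\otimes f^*$ through a multiplicity-one theorem modulo $\ell^t$ at infinite
level. It takes from \cite{dhrv} the evaluation of the Shimura class by higher
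Eisenstein elements, and the vanishing at split primes, which rests on the triple
product formula.

We work with $f\otimes f^*$ throughout and use none of these results. The two
ingredients are:
\begin{enumerate}[\bfseries (A)]
\item an expansion of $\calf_p$ in supersingular theta series, valid in
characteristic zero and for arbitrary ramification;
\item a formula for the Shimura class of a difference of two such theta series.
\end{enumerate}

From now on $K$ is imaginary. Fix $\overline\Q\subset\C$ and let $c\in G_\Q$ be
complex conjugation. For $g\in G_K$ put $g^c=cgc$ and
$\xi(g)=\chi(g)/\chi(g^c)$. Since $f$ is cuspidal, $\xi\neq1$. For each prime
$p\geq5$ not dividing $N$, choose a place of $\overline\Q$ above $p$ and a
Frobenius element $\sigma\in G_\Q$ at that place. A tilde denotes reduction at
that place. If $p$ is inert in $K$, write
\[
  \sigma=sc,\qquad s\in G_K.
\]
For supersingular elliptic curves $A,B$ over $\overline\F_p$, put
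\[
  \theta(A,B):=\sum_{\phi\in\Hom(A,B)}q^{\deg\phi}\in M_2(\Gamma_0(p),\Z).
\]

\textbf{(A)} Taking a trace amounts to projecting a function on $2\times2$
matrices over $\prod_{r\mid N}\Q_r$ onto the invariants of a Weil
representation. These invariants are spanned by lattices of the form
$\Hom(L,L')$. In coordinates supplied by the Frobenius isogeny, the function
being projected does not depend on $p$. For this reason we never have to compute
the projection.

\begin{theorem}
\label{thm:trace}
The following data exist and depend only on $\chi$: a finite abelian extension
$E'/K$ containing $E$, with group $H$; finitely many $\kappa_i\in\Q(\chi)$; and
elliptic curves $A_i,B_i$ over $\overline\Q$ with $j$-invariants in $E'$, having
complex multiplication by orders of $K$ whose conductors divide a power of $N$.
They have the following property for every prime $p\geq5$ not dividing $N$. If
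$p$ splits in $K$, then $\calf_p=0$. If $p$ is inert, then
\[
  \calf_p=\chi(s)\sum_i\kappa_i\sum_{g,h\in H}\xi(g)^{-1}\,
  \theta\bigl(\wt{gA_i},\wt{hB_i}\bigr).
\]
\end{theorem}

\textbf{(B)} Let $\Delta(A,\omega)$ be the discriminant of an elliptic curve with
a nonzero invariant differential, so that
$\Delta(A,a\omega)=a^{-12}\Delta(A,\omega)$. For an isogeny $\phi:A\to A'$ of
degree prime to the characteristic, define
\[
  \Delta(\phi):=(\deg\phi)^6\,\frac{\Delta(A,\phi^*\omega)}{\Delta(A',\omega)}.
\]
This does not depend on $\omega$, is multiplicative under composition, and equals
$1$ for multiplication by an integer. Extend $\log_\ell$ to $\F_{p^2}^\times$ by
$\log_\ell a=\frac12\log_\ell a^{p+1}$.

\begin{theorem}
\label{thm:shimura}
Let $A,A',B$ be supersingular elliptic curves over $\overline\F_p$, and let
$\phi:A\to A'$ have degree prime to $p$. Then $\Delta(\phi)\in\F_{p^2}^\times$,
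and, with the sign convention of Section~\ref{sec:residues},
\[
  6\,\log_\ell\mfs_p\bigl(\theta(A,B)-\theta(A',B)\bigr)=\log_\ell\Delta(\phi).
\]
\end{theorem}

The route through supersingular curves to elliptic units is due to
Darmon--Harris--Rotger--Venkatesh, whose \cite[Theorem~2.2]{dhrv} is the
prototype of Theorem~\ref{thm:trace}. Theorem~\ref{thm:shimura} is a form of
\cite[Theorem~5.4]{dhrv}. We give a direct proof of it, but the idea of comparing
Hecke relations is theirs and builds on Lecouturier~\cite{lecouturier-higher}.
Our main contribution is Theorem~\ref{thm:trace} and its proof. Apart from the
classical theories of theta series, modular curves and complex multiplication, we
rely only on the results of Eichler and Mazur stated in
Section~\ref{sec:proof-shimura}. These also underlie \cite{dhrv}, and hence
\cite{zhang}.

\section*{Outline}

Part~\ref{part:trace} concerns \textbf{(A)}. Section~\ref{sec:weil} describes the
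invariants of the Weil representation, and Section~\ref{sec:proof-trace} proves
Theorem~\ref{thm:trace}. Part~\ref{part:shimura} concerns \textbf{(B)} and the
conclusion. Section~\ref{sec:residues} computes the effect of Hecke operators on
the Shimura class, Section~\ref{sec:proof-shimura} proves
Theorem~\ref{thm:shimura}, and Section~\ref{sec:proof-hv} constructs the unit and
proves Theorem~\ref{thm:hv}.

\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\renewcommand{\thepart}{\Roman{part}}

\part{Traces of theta series}
\label{part:trace}

\section{Invariants of the Weil representation}
\label{sec:weil}

\subsection{Averages}
The letter $r$ always denotes a prime. Put $\Z_N=\prod_{r\mid N}\Z_r$ and
$\Q_N=\prod_{r\mid N}\Q_r$. Let $\psi$ be the character $x\mapsto e^{-2\pi ix}$
of $\Q_N/\Z_N=\Z[1/N]/\Z$.

Let $\Lambda$ be a free $\Z[1/N]$-module of rank $4$ with a positive definite
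quadratic form $Q$. Duals and discriminants refer to the pairing
$\langle v,v'\rangle=Q(v+v')-Q(v)-Q(v')$. Call $\Lambda$ \emph{admissible} if its
discriminant is a square and both $Q(\Lambda)$ and $pQ(\Lambda^\vee)$ lie in
$\Z[1/N]$. Let $\cals(V)$ be the space of locally constant, compactly supported
functions on $V=\Lambda\otimes\Q_N$. The Weil representation $\omega$ of
$\SL_2(\Q_N)$ on $\cals(V)$ is smooth and unitary. It is determined by
\[
  \omega\begin{pmatrix}1&b\\0&1\end{pmatrix}\Phi(v)=\psi(bQ(v))\Phi(v),\qquad
  \omega\begin{pmatrix}0&1\\-1&0\end{pmatrix}\Phi(v)
  =\pm\int_V\Phi(v')\psi(\langle v,v'\rangle)\,dv',
\]
where the measure is self-dual and the sign is $+$ if $V$ is split. For
admissible $\Lambda$, the series
$\theta_\Lambda(\Phi)=\sum_{v\in\Lambda}\Phi(v)q^{Q(v)}$ satisfy
\[
  \theta_\Lambda(\Phi)|_2\gamma=\theta_\Lambda\bigl(\omega(\gamma)^{-1}\Phi\bigr)
  \qquad(\gamma\in\Gamma_0(p)).
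\]
This is the automorphy of theta series \cite{weil}. Admissibility ensures that
$\Gamma_0(p)$ fixes the characteristic function of $\Lambda\otimes\Z_r$ for all
$r\nmid N$.

For a weight-two form $F$ of any level, let $\Av F$ be the mean of its finitely
many translates under $\Gamma_0(p)$. Since $\Gamma_0(p)$ is dense in
$\SL_2(\Z_N)$, we have
\begin{equation}
\label{eq:average}
  \Av\theta_\Lambda(\Phi)=\theta_\Lambda(\Phi^\natural),
\end{equation}
where $\Phi^\natural$ is the mean of $\Phi$ over $\SL_2(\Z_N)$. By unitarity,
$\Phi^\natural$ is the orthogonal projection of $\Phi$ onto
$\cals(V)^{\SL_2(\Z_N)}$.

\subsection{Invariants}
Part (b) of the next lemma is a case of a theorem of Nebe--Rains--Sloane and
Skoruppa \cite{nrs,skoruppa}; see \cite[Theorem~3.1]{bieker}, and compare Howe's
description of spherical vectors \cite{howe}. In our case it follows quickly from
the usual partial Fourier transform (cf.\ \cite[Section~1]{jl}).

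\begin{lemma}
\label{lem:invariants}
\leavevmode
\begin{enumerate}[(a)]
\item If $\Lambda\otimes\Q_r$ is anisotropic for some $r\mid N$, then
$\cals(V)^{\SL_2(\Z_N)}=0$.
\item Suppose that $(V,Q)=(\End U,\nu\det)$, where $U$ is a free $\Q_N$-module of
rank $2$ and $\nu\in\Z_N^\times$. Then $\cals(V)^{\SL_2(\Z_N)}$ is the span of
the functions $\one_{\Hom(L,L')}$, where $L,L'\subset U$ are $\Z_N$-lattices of
equal volume. In particular, $\Phi^\natural$ does not depend on $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space $\Lambda\otimes\Q_r$ is the division quaternion algebra with its
norm form. The vectors with $Q(v)\in\Z_r$ form the maximal order $\calo$, and
$\calo^\vee\supsetneq\calo$. An invariant $\Phi$ satisfies $\psi(Q)\Phi=\Phi$, so
it is supported on $\calo$ in the $r$-variable. The same holds for its Fourier
transform, so $\Phi$ is invariant under translation by $\calo^\vee$. Hence
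$\Phi=0$.

(b) The lattices $\Hom(L,L')$ are self-dual and $Q$ is integral on them, so their
characteristic functions are invariant. For the converse, absorb $\nu$ into
$\psi$. Choose a basis $e_1,e_2$ of $U$ and identify an endomorphism with the
pair $(x,y)$ of images of $e_1,e_2$. Then $Q(x,y)=x\wedge y\in\Q_N$. The partial
Fourier transform
\[
  \Phi^\flat(x,y):=\int_U\Phi(x,y')\psi(y\wedge y')\,dy'
\]
is a bijection of $\cals(V)$. It turns the two operators above into the
substitutions $(x,y)\mapsto(x,y+bx)$ and $(x,y)\mapsto(-y,x)$. Thus it turns
$\omega$ into the linear action of $\SL_2$ on pairs of vectors.

Let $L'$ be a lattice, write $L'\wedge L'=a\Z_N$, and let $b\in\Q_N$. The lattice
$L$ with basis $e_1,\ a(e_2+be_1)$ has the same volume as $L'$, and
\[
  \Hom(L,L')=\{(x,y):x\in L',\ y+bx\in a^{-1}L'\}.
\]
Since $a^{-1}L'$ is dual to $L'$ under $\wedge$, the function
$\one_{\Hom(L,L')}^\flat$ is a positive multiple of
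\begin{equation}
\label{eq:basic}
  \one_{L'}(x)\,\one_{L'}(y)\,\psi(b\,x\wedge y).
\end{equation}
It remains to show that these functions span the $\SL_2(\Z)$-invariant Schwartz
functions on $U^2$. Any such function $\Psi$ is a finitely supported function on
$(U/L_0)^2$ for a small lattice $L_0$.

Let $M=L'/L_0$ be a finite subgroup of $U/L_0$. We claim that the
$\SL_2(\Z)$-orbit of a pair $(x,y)$ generating $M$ is determined by
$x\wedge y\in\bigwedge^2M$. Write $M=\Z/n_1\times\Z/n_2$ with $n_2\mid n_1$. We
can move the first coordinates of $x,y$ to $1,0$. Then $y=(0,d)$, and $d$ is a
unit modulo $n_2$ because $y$ generates $M/\langle x\rangle$. Subtracting a
multiple of $y$ from $x$ gives $x=(1,0)$. As $d=x\wedge y$, the claim follows.

Every character of $\bigwedge^2M$ pulls back to a character $z\mapsto\psi(bz)$ of
$L'\wedge L'$. So, on the pairs that generate $M$, the function $\Psi$ agrees
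with a linear combination of those functions \eqref{eq:basic} that descend to
$M^2$. Subtracting this combination makes $\Psi$ vanish on these pairs and
changes nothing outside $M^2$. Now choose a finite subgroup $M_0$ such that
$\Psi$ is supported on $M_0^2$, and do this for the subgroups of $M_0$ in
decreasing order of size. The result is zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:trace}}
\label{sec:proof-trace}

\subsection{Binary theta series}
Let $\mff$ be the conductor of $\chi$, so that $N=|D_K|\rmn\mff$. View $\chi$ as
a function on integral ideals through the Artin map, with value $0$ on ideals not
prime to $\mff$. Then $f=\sum_\mfb\chi(\mfb)q^{\rmn\mfb}$. Put $K_N=K\otimes\Q_N$
and $\calo_N=\calo_K\otimes\Z_N$. The rule $a\mapsto\chi(a\calo_K)$, for nonzero
$a\in\calo_K$, defines a function $\epsilon$ on $\calo_K/\mff$. We regard
$\epsilon$ as a function on $K_N$ supported on $\calo_N$.

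For a class $C$ in the class group $\Cl$ of $K$, choose an integral ideal
$\mfa\in C$ prime to $N$ and put
\begin{equation}
\label{eq:fC}
  f_C:=\frac{\chi(\mfa)}{e}\sum_{a\in\mfa^{-1}}\epsilon(a)q^{\rmn\mfa\,\rmn a},
  \qquad e:=|\calo_K^\times|.
\end{equation}
The nonconstant part is $\sum_{\mfb\in C}\chi(\mfb)q^{\rmn\mfb}$. The constant
term is $\chi(C)/e$ if $\mff=1$, and $0$ otherwise. Hence $f_C$ does not depend
on $\mfa$, and $f=\sum_Cf_C$. A star on a series denotes complex conjugation of
its coefficients.

Write $\Ta A$ for the product of the $r$-adic Tate modules of an elliptic curve
$A$ over $r\mid N$. A \emph{framed curve} is a pair $x=(A,P)$, where
$A/\overline\Q$ has endomorphism ring $\calo_K$, normalized by the action on
differentials, and $P$ generates $\Ta A$ over $\calo_N$. The group $G_\Q$ acts on
isomorphism classes of framed curves, and $c$ fixes $x_0:=(\C/\calo_K,1)$. Given
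$x=(A,P)$, $y=(B,P')$ and $\alpha\in\Hom(A,B)$, define $\alpha_N\in\calo_N$ by
$\alpha P=\alpha_NP'$. Put
\[
  \vartheta_{x,y}:=\sum_{\alpha\in\Hom(A,B)}\epsilon(\alpha_N)q^{\deg\alpha}.
\]

Let $g\in G_K$, with image $[g]\in\Cl$. The main theorem of complex
multiplication \cite[Theorem~5.4]{shimura} provides an integral ideal $\mfa$
prime to $N$, whose Artin symbol agrees with $g$ on the ray class field modulo
$N$, and an isogeny $\lambda:A\to gA$ with kernel $A[\mfa]$ that agrees with $g$
on $A[N]$. Thus $\Hom(A,gA)=\mfa^{-1}\lambda$, $\deg\lambda=\rmn\mfa$, and
$\lambda_N\equiv1\pmod N$. Comparing with \eqref{eq:fC} gives, for every framed
curve $x$,
\begin{equation}
\label{eq:cm}
  \vartheta_{x,gx}=e\,\chi(g)^{-1}f_{[g]}.
\end{equation}

\subsection{The Frobenius isogeny}
We recall some results of Deuring (see \cite[Chapter~13]{lang} and
\cite[Chapter~42]{voight}). Curves over $\overline\Q$ with complex multiplication
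by an order of $K$ have good reduction everywhere, and the reduction is
supersingular at inert primes. For supersingular $A,B$ over $\overline\F_p$, the
ring $\End A$ is a maximal order in the quaternion algebra ramified at $p$ and
$\infty$. The lattice $(\Hom(A,B),\deg)$ has rank $4$ and discriminant $p^2$, and
it contains an isogeny of degree prime to $p$.

For a framed curve $x=(A,P)$ and a $\Z_N$-lattice $L\supset\calo_N$ in $K_N$, let
$x_L$ be the quotient of $A$ by the finite subgroup $LP/\Ta A$. Its Tate module
is $LP$, and $(gx)_L=g(x_L)$ for $g\in G_K$.

The next proof splits a homomorphism into its $K$-linear and antilinear parts, as
in Gross--Zagier \cite[Chapter~III]{gz}.

\begin{lemma}
\label{lem:frobenius}
There are finitely many lattices $L_i,L_i'\supset\calo_N$ and numbers
$\kappa_i^0\in\Q(\chi)$, depending only on $\chi$, such that for every inert $p$
and all framed curves $x,y$,
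\[
  \Av\bigl(\vartheta_{x,y}(z)\,\vartheta^*_{\sigma x,y}(pz)\bigr)
  =\sum_i\kappa_i^0\,\theta\bigl(\wt{x_{L_i}},\wt{y_{L_i'}}\bigr).
\]
\end{lemma}

\begin{proof}
We have $\End_{\Q_N}K_N=K_N\oplus K_Nc$ and $\det(a+bc)=\rmn a-\rmn b$. On this
space define
\[
  \Phi(a+bc):=\epsilon(a)\overline{\epsilon(b)}.
\]
By Lemma~\ref{lem:invariants}(b), we can write
$\Phi^\natural=\sum_i\kappa_i^0\one_{\Hom(L_i,L_i')}$ with linearly independent
functions on the right. Scaling $L_i$ and $L_i'$ together, we may assume that
both contain $\calo_N$. The conditions
$\Phi-\Phi^\natural\perp\one_{\Hom(L_i,L_i')}$ form a nonsingular linear system
over $\Q(\chi)$, so $\kappa_i^0\in\Q(\chi)$. None of this involves $p$.

Now let $p$ be inert, $x=(A,P)$ and $y=(B,P')$. The Frobenius isogeny
$\Fr:\wt A\to\wt A^{(p)}=\wt{\sigma A}$ has degree $p$. Reduction identifies Tate
modules, and on them $\Fr$ is given by $\sigma$. That is,
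$\Fr(aP)=\overline a\,\sigma P$. So for $\alpha\in\Hom(A,B)$ and
$\beta\in\Hom(\sigma A,B)$, the homomorphism
\[
  \wt\alpha+\wt\beta\circ\Fr:\ \wt A\longrightarrow\wt B
\]
acts on Tate modules, in the frames $P$ and $P'$, as $\alpha_N+\beta_Nc$. By the
Weil pairing, the degree form on $\Hom(\wt A,\wt B)$ is $\nu\det$ in these frames
for some $\nu\in\Z_N^\times$. The two summands are therefore orthogonal, and we
obtain an isometric embedding
\begin{equation}
\label{eq:embedding}
  \bigl(\Hom(A,B),\deg\bigr)\oplus\bigl(\Hom(\sigma A,B),p\deg\bigr)
  \lhook\joinrel\longrightarrow\Hom(\wt A,\wt B).
\end{equation}
The discriminants of the two sides are $D_K^2p^2$ and $p^2$. Hence
\eqref{eq:embedding} becomes an isomorphism of admissible lattices after
inverting $N$. Call the resulting lattice $\Lambda$. The frames identify
$\Lambda\otimes\Q_N$ with $\End_{\Q_N}K_N$. The left and right sides of
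\eqref{eq:embedding} give, respectively,
\[
  \theta_\Lambda(\Phi)=\vartheta_{x,y}(z)\,\vartheta^*_{\sigma x,y}(pz),
  \qquad
  \theta_\Lambda\bigl(\one_{\Hom(L,L')}\bigr)
  =\theta\bigl(\wt{x_L},\wt{y_{L'}}\bigr).
\]
The lemma now follows from \eqref{eq:average}.
\end{proof}

The products of partial theta series that do not arise in this way contribute
nothing to the trace.

\begin{lemma}
\label{lem:genus}
Let $C,C'\in\Cl$. If $\Av\bigl(f_C(z)f^*_{C'}(pz)\bigr)\neq0$, then $p$ is inert
and $CC'[s]$ is a square in $\Cl$.
\end{lemma}

\begin{proof}
Choose integral ideals $\mfa\in C$ and $\mfb\in C'$ prime to $N$. By
\eqref{eq:fC}, the product is a theta series of the admissible lattice
$(\mfa^{-1}\oplus\mfb^{-1})[1/N]$ with the form
$\rmn\mfa\,\rmn a+p\,\rmn\mfb\,\rmn b$. By \eqref{eq:average} and
Lemma~\ref{lem:invariants}(a), this form is isotropic at every $r\mid N$. In
terms of Hilbert symbols,
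\begin{equation}
\label{eq:hilbert}
  \bigl(-p\,\rmn(\mfa\mfb),D_K\bigr)_r=1\qquad\text{for all }r\mid N.
\end{equation}
The symbol is also $1$ at each $r\nmid Np$, because $r$ is unramified and
$\rmn(\mfa\mfb)$ has even valuation at inert primes. At infinity it is $-1$. By
the product formula it is $-1$ at $p$, so $p$ is inert.

Take $x=y=x_0$ in \eqref{eq:embedding}, and note that $\sigma x_0=sx_0$. The left
side is then rationally the form $\rmn a+p\,\rmn\mfc\,\rmn b$, for an ideal
$\mfc\in[s]^{-1}$ prime to $N$. The right side is isotropic at every $r\mid N$.
Hence $(-p\,\rmn\mfc,D_K)_r=1$ for these $r$. Together with \eqref{eq:hilbert},
this shows that $\mfa\mfb\mfc^{-1}$ lies in the principal genus, which consists
of the squares by Gauss's theorem.
\end{proof}

\subsection{Summation over ideal classes}
Put $n=[\SL_2(\Z):\Gamma_0(N)]$. Then
\begin{equation}
\label{eq:sum}
  \calf_p=n\sum_{C,C'}\Av\bigl(f_C(z)f^*_{C'}(pz)\bigr).
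\end{equation}
If $p$ splits, this is zero by Lemma~\ref{lem:genus}.

Set $A_i=(x_0)_{L_i}$ and $B_i=(x_0)_{L_i'}$. These curves are related to
$\C/\calo_K$ by isogenies whose degrees divide a power of $N$, so their
conductors are as required. Let $E'$ be generated by $E$, the Hilbert class field
of $K$, and the $j$-invariants of the $A_i$ and $B_i$.

Let $p$ be inert and $g,h\in G_K$. For $x=gx_0$ and $y=hx_0$ we have
$\sigma x=sg^cx_0$. Since $[g^c]=[g]^{-1}$, formula \eqref{eq:cm} gives
\[
  \vartheta_{x,y}=e\,\frac{\chi(g)}{\chi(h)}\,f_{[hg^{-1}]},\qquad
  \vartheta^*_{\sigma x,y}=e\,\frac{\chi(h)}{\chi(s)\chi(g^c)}\,f^*_{[hgs^{-1}]}.
\]
Lemma~\ref{lem:frobenius} therefore reads
\[
  \Av\bigl(f_{[hg^{-1}]}(z)f^*_{[hgs^{-1}]}(pz)\bigr)
  =e^{-2}\chi(s)\xi(g)^{-1}\sum_i\kappa_i^0\,\theta\bigl(\wt{gA_i},\wt{hB_i}\bigr).
\]
Both sides depend only on the images of $g$ and $h$ in $H$. As $(g,h)$ runs over
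$H\times H$, the pair $([hg^{-1}],[hgs^{-1}])$ runs over all $(C,C')$ for which
$CC'[s]$ is a square. Each occurs $k$ times, where $k$ is the order of the kernel
of $(g,h)\mapsto([hg^{-1}],[hg])$. By Lemma~\ref{lem:genus}, no other pair
contributes to \eqref{eq:sum}. This proves Theorem~\ref{thm:trace}, with
$\kappa_i=n\kappa_i^0/(ke^2)$. \qed

\begin{example}
Suppose that $N=-D_K$ is prime, so that $\chi$ is unramified. Then $\Phi$ is the
characteristic function of $\End(\calo_N)\cap\End(\sqrt{D_K}\,\calo_N)$, and
\[
  \Phi^\natural=\frac{1}{N+1}
  \bigl(\one_{\End(\calo_N)}+\one_{\End(\sqrt{D_K}\,\calo_N)}\bigr).
\]
Theorem~\ref{thm:trace} holds with $H=\Cl$, the single pair
$A_1=B_1=\C/\calo_K$, and $\kappa_1=\frac12$. This agrees with
\cite[Theorem~2.2]{dhrv}.
\end{example}

\part{The Shimura class and elliptic units}
\label{part:shimura}

\section{Hecke operators and the Shimura class}
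\label{sec:residues}

We abbreviate $\log_\ell$ to $\log$ and $\log_\ell\mfs_p$ to $\mfs$. For
$r\neq p$ put $\eta_r=1+r-T_r$, and let $w_p$ be the Atkin--Lehner involution.
The operator $\eta_r$ maps $M_2(\Gamma_0(p))$ into the cusp forms.

\begin{lemma}
\label{lem:hecke}
Let $F\in M_2(\Gamma_0(p),\Z_{(\ell)})$ have constant term $a_0(F)$.
\begin{enumerate}[(a)]
\item For every $r\neq p$, we have $\mfs(\eta_rF)=(r-1)\log(r)\,a_0(F)$.
\item If $F$ is cuspidal, then $\mfs(w_pF)=-\mfs(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with the \'etale cover $\pi:Y\to X=X_0(p)$ over the ring of integers $W$
of the unramified extension $\Q_\ell(\zeta_p)$. The cusps and $w_p$ are defined
over $W$. The cusps of $Y$ form two free orbits under the deck transformations
$\langle d\rangle$, represented by $\infty$ and $0=w_p\infty$. Identify a
weight-two form $F$ with the section $F\,dq/q$ of $\Omega(\mathrm{cusps})$. By
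the $q$-expansion principle, every $T_r$ preserves the forms defined over $W$.

Every form $F$ on $X$ is the trace $\sum_d\langle d\rangle F^\sharp$ of a form
$F^\sharp$ on $Y$. Indeed, the deck group is an $\ell$-group, so on the special
fiber the kernel of the surjective trace map $\pi_*\calo_Y\to\calo_X$ is a
successive extension of copies of $\calo_X$. Since
$H^1(X,\Omega(\mathrm{cusps}))=0$, the twist of this kernel by
$\Omega(\mathrm{cusps})$ has no $H^1$, on the special fiber and hence over $W$.

Let $\mathcal D=\sum_d\log(d)\langle d\rangle$, summed over the deck group. We
claim that for cuspidal $F$ and any choice of $F^\sharp$,
\begin{equation}
\label{eq:residue}
  \mfs(F)=(\Res_\infty+\Res_0)(\mathcal DF^\sharp)\qquad\text{in }W/\ell^t.
\end{equation}
Reduce modulo $\ell^t$. Cover $X$ by the complement $U_1$ of the cusps and an
affine open set $U_2$ containing the cusps. An $\calo$-torsor on an affine scheme
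is trivial, so there are functions $h_j$ on $\pi^{-1}U_j$ with
$h_j\circ\langle d\rangle=h_j+\log d$. The Shimura class is represented by the
\v Cech cocycle $h_2-h_1$, and Serre duality gives
\[
  \mfs(F)=\sum_{\text{cusps of }X}\Res\,(h_2-h_1)F
  =\sum_{\text{cusps of }Y}\Res\,(h_2-h_1)F^\sharp.
\]
(This fixes our sign convention. The opposite one replaces $u$ by $-u$ in
Conjecture~\ref{conj:hv}.) The form $h_1F^\sharp$ has no poles away from the
cusps, so its residues sum to zero. The form $F^\sharp$ has at most simple poles,
so the residue of $h_2F^\sharp$ at $\langle d\rangle\infty$ is
$(h_2(\infty)+\log d)\Res_\infty\langle d\rangle F^\sharp$. In the sum over $d$,
the coefficient of $h_2(\infty)$ is $\Res_\infty F=0$. The same applies at $0$,
and \eqref{eq:residue} follows.

On $Y$ we have $\Res_\infty\circ\,T_r=\Res_\infty\circ\,(1+r\langle r\rangle)$ by
the formula for $T_r$ on $q$-expansions. Conjugation by $w_p$ sends
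$\langle d\rangle$ to $\langle d\rangle^{-1}$ and $T_r$ to
$\langle r\rangle^{-1}T_r$, so
$\Res_0\circ\,T_r=\Res_0\circ\,(\langle r\rangle+r)$. Thus $\eta_r$ acts as
$r(1-\langle r\rangle)$ on residues at $\infty$, and as $1-\langle r\rangle$ on
residues at $0$. Moreover,
\[
  (1-\langle r\rangle)\mathcal D=\log(r)\sum_d\langle d\rangle.
\]
For any $F$, apply \eqref{eq:residue} to $\eta_rF$ and its lift
$\eta_rF^\sharp$. We obtain
\[
  \mfs(\eta_rF)=\log(r)\,(r\Res_\infty F+\Res_0F).
\]
Since $\Res_\infty F=a_0(F)=-\Res_0F$, this proves (a). Part (b) follows from
\eqref{eq:residue} because $\mathcal Dw_p=-w_p\mathcal D$ and $w_p$ interchanges
$0$ and $\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:shimura}}
\label{sec:proof-shimura}

\subsection{The supersingular module}
Let $\Div$ be the free abelian group on the isomorphism classes of supersingular
elliptic curves over $\overline\F_p$, and $\Div^0$ its subgroup of degree zero.
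For $r\neq p$, put $T_rA=\sum A/C$, the sum over the subgroups $C$ of order $r$.
Put $T_pA=A^{(p)}$, and extend $\theta(\,\cdot\,,B)$ linearly. Let $\T$ be the
Hecke algebra of $S_2(\Gamma_0(p))$ over $\Z$; in it $T_p=-w_p$. The Eisenstein
ideal $I\subset\T$ is generated by $1-T_p$ and the $\eta_r$. We use the following
results.
\begin{itemize}
\item (Eichler; see \cite[Section~5]{gross}.) We have
$\theta(T_rZ,B)=T_r\theta(Z,B)$ for all $Z\in\Div$ and all primes $r$. The Hecke
operators make $\Div^0$ a $\T$-module, and $\Div^0\otimes\Q\cong\T\otimes\Q$.
\item (Mazur \cite[Proposition~II.9.7 and Theorem~II.18.10]{mazur}.) The order of
$\T/I$ is the numerator of $(p-1)/12$, and $I$ is locally principal.
\end{itemize}
The ring $\T\otimes\Z_\ell$ is a product of local rings, so $I\otimes\Z_\ell$ has
a single generator. This generator has the same determinant on
$\Div^0\otimes\Z_\ell$ as on $\T\otimes\Z_\ell$. Therefore
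\begin{equation}
\label{eq:order}
  \bigl|(\Div^0/I\Div^0)\otimes\Z_\ell\bigr|=\bigl|(\T/I)\otimes\Z_\ell\bigr|=\ell^t.
\end{equation}
(Emerton~\cite{emerton} proves much finer results on this module.)

\subsection{Discriminants of isogenies}

\begin{lemma}
\label{lem:delta}
For every isogeny $\phi:A\to A'$ of supersingular curves of degree prime to $p$,
we have $\Delta(\phi)\in\F_{p^2}^\times$. There is a homomorphism
$\delta:\Div^0\to\Z/\ell^t\Z$ with $\delta(A-A')=\log\Delta(\phi)$ for all such
$\phi$. It satisfies $\delta\circ T_p=\delta$ and
\[
  \delta(\eta_rZ)=6(r-1)\log(r)\deg Z\qquad(Z\in\Div,\ r\neq p).
\]
\end{lemma}

\begin{proof}
On a supersingular curve, multiplication by $p$ and the $p^2$-power Frobenius
have the same kernel. Hence $\phi^{(p^2)}$ is isomorphic to $\phi$, and
$\Delta(\phi)^{p^2}=\Delta(\phi)$.

The ring $\End A$ acts on differentials through its residue field $\F_{p^2}$ at
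$p$, on which the canonical involution is $a\mapsto a^p$. So if an endomorphism
$\alpha$ acts by $a\neq0$, then $\deg\alpha\equiv a^{p+1}$ and
$\Delta(\alpha)=a^{6(p-1)}$. Thus $\log\Delta(\alpha)=0$. By multiplicativity,
$\log\Delta(\phi)$ depends only on $A$ and $A'$ and defines a homomorphism
$\delta$. Since $\Delta(\phi^{(p)})=\Delta(\phi)^p$ and
$p\equiv1\pmod{\ell^t}$, we have $\delta\circ T_p=\delta$.

The last assertion follows from the identity
\[
  \prod_{|C|=r}\Delta(A\to A/C)=\pm r^{6(r-1)}.
\]
By lifting $A$ to characteristic zero, it suffices to check this for
$A=\C/(\Z z+\Z)$. There the product equals
\[
  \frac{r^{6(r+1)}\,\Delta(z)^{r+1}}
  {r^{12}\Delta(rz)\prod_{j=0}^{r-1}\Delta\bigl((z+j)/r\bigr)},
  \qquad \Delta(z)=q\prod_{n\geq1}(1-q^n)^{24}.
\]
This function is holomorphic and $\SL_2(\Z)$-invariant, with limit
$\pm r^{6(r-1)}$ at the cusp. So it is constant.
\end{proof}

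\subsection{Comparison}
Fix $B$, and put $\mu(Z)=6\,\mfs(\theta(Z,B))$ for $Z\in\Div^0$. For any
$Z\in\Div$, the constant term of $\theta(Z,B)$ is $\deg Z$. Hence, by
Lemma~\ref{lem:hecke}, $\mu$ satisfies both relations that Lemma~\ref{lem:delta}
gives for $\delta$. In particular $\mu$ and $\delta$ factor through
$(\Div^0/I\Div^0)\otimes\Z_\ell$, and they agree on every $\eta_rA$.

Choose a prime $r\equiv2\pmod\ell$ that is a primitive root modulo $p$. Then
$\delta(\eta_rA)$ has order $\ell^t$. By \eqref{eq:order}, $\eta_rA$ generates
$(\Div^0/I\Div^0)\otimes\Z_\ell$. So $\mu=\delta$, that is,
\begin{equation}
\label{eq:shimura}
  6\,\mfs(\theta(Z,B))=\delta(Z)\qquad(Z\in\Div^0).
\end{equation}
This proves Theorem~\ref{thm:shimura}. \qed

\section{Proof of Theorem~\ref{thm:hv}}
\label{sec:proof-hv}

Take the data of Theorem~\ref{thm:trace}. The elliptic units below are variants
of those in \cite[Section~5.1]{dhrv}. The passage to the adjoint representation
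follows \cite[Lemma~5.6]{dhrv} and \cite[Theorem~2.5]{lecouturier-hv}.

\subsection{Elliptic units}
Since $\xi\neq1$, there is a prime $r\nmid N$, unramified in $E'$ and split in
$K$ as $\mfr\overline\mfr$, such that the Frobenius element $\tau\in H$ of $\mfr$
satisfies $\xi(\tau)\neq1$. Let $A$ be any of the curves $gA_i$, and let
$\phi_A:A\to A/A[\mfr]\cong\tau A$ be the quotient map, of degree $r$. For
$g\in G_K$ we have $g\Delta(\phi_A)=\Delta(\phi_{gA})$. In particular
$\Delta(\phi_A)\in E'$.

It is classical that $\Delta(\phi_A)$ generates the ideal
$(\overline\mfr/\mfr)^6$ (cf.\ \cite[Chapter~12]{lang}), and we recall why. At a
finite place not above $\mfr$, some element of $\mfr\cap\End A$ is a unit. This
endomorphism factors through $\phi_A$, so $\phi_A^*$ is an isomorphism on the
differentials of the smooth models. Hence $\Delta(\phi_A)$ has the same valuation
as $r^6$. At a place above $\mfr$, the same argument applies to the dual isogeny
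$\hat\phi_A$, whose kernel is the $\overline\mfr$-torsion, and
$\Delta(\hat\phi_A)=\Delta(\phi_A)^{-1}$.

This ideal does not depend on $A$, so
$\varepsilon_i:=\Delta(\phi_{A_i})/\Delta(\phi_{\tau A_i})$ is a unit of $E'$.
Put
\[
  v_i:=\sum_{g\in H}g\varepsilon_i\otimes\xi(g)^{-1}.
\]
Since $\xi$ factors through $\Gal(E/K)$, grouping the terms into norms from $E'$
to $E$ shows that $v_i\in\calo_E^\times\otimes\Z[\chi]$. Also $gv_i=\xi(g)v_i$
for $g\in G_K$. Choose an integer $m'\geq1$ such that
\[
  m'\kappa_i=24\,(1-\xi(\tau))^2\,b_i\qquad\text{with all }b_i\in\Z[\chi],
\]
and set $v:=|H|\sum_ib_iv_i$. Neither $m'$ nor $v$ depends on $p$ or $\ell$.

Let $p$ be inert, so that $p\neq r$. Put
$Z_i=\sum_{g\in H}\xi(g)^{-1}\wt{gA_i}\in\Div^0\otimes\Z[\chi]$. By
Lemma~\ref{lem:delta}, the reduction of $g\varepsilon_i$ lies in
$\F_{p^2}^\times$, and
\[
  \log\wt{g\varepsilon_i}
  =\delta\bigl(\wt{gA_i}-2\,\wt{g\tau A_i}+\wt{g\tau^2A_i}\bigr).
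\]
Summing against $\xi(g)^{-1}$ gives $\log\wt{v_i}=(1-\xi(\tau))^2\delta(Z_i)$.
Now multiply the identity of Theorem~\ref{thm:trace} by $m'$, apply $\mfs$, and
use \eqref{eq:shimura}. In $\Z[\chi]/\ell^t$ we obtain
\begin{equation}
\label{eq:left}
  m'\,\mfs(\calf_p)
  =\chi(s)\sum_im'\kappa_i\,\frac{|H|}{6}\,\delta(Z_i)
  =4\chi(s)\log\wt v.
\end{equation}

\subsection{The adjoint unit}
Choose a basis in which
\[
  \rho_f(g)=\begin{pmatrix}\chi(g)&0\\0&\chi(g^c)\end{pmatrix}\quad(g\in G_K),
  \qquad
  \rho_f(c)=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and define
\[
  u':M_{\Ad}\longrightarrow\calo_E^\times\otimes\Z[\chi],\qquad
  u'(x)=x_{12}\,v+x_{21}\,cv.
\]
An element $g\in G_K$ multiplies $x_{12}$ and $v$ by $\xi(g)$, and multiplies
$x_{21}$ and $cv$ by $\xi(g)^{-1}$. The element $c$ interchanges the two entries
and the two units. Thus $u'$ is $R[G]$-linear.

If $p$ is inert, then $x_\sigma=2\rho_f(sc)$, and
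\[
  u'(x_\sigma)=2\chi(s)\,v+2\chi(s^c)\,cv=2\chi(s)(v+\sigma v).
\]
The logarithm of its reduction is $2\chi(s)(1+p)\log\wt v=4\chi(s)\log\wt v$. By
\eqref{eq:left},
\begin{equation}
\label{eq:final}
  m'\,\mfs(\calf_p)=\log\Reg_{\F_p^\times}(u').
\end{equation}
If $p$ splits, then $x_\sigma$ is diagonal, so $u'(x_\sigma)=0$. Also
$\calf_p=0$ by Theorem~\ref{thm:trace}. Hence \eqref{eq:final} holds for all $p$
and $\ell$ in Conjecture~\ref{conj:hv}.

\subsection{Descent of coefficients}
\label{sec:descent}
The field trace $\Tr:\Z[\chi]\to R$ is $R$-linear, so
$u:=(1\otimes\Tr)\circ u'$ belongs to $\calu(\Ad\rho_f)$. Since
$\mfs(\calf_p)\in R/\ell^tR$, applying $\Tr$ to \eqref{eq:final} gives
\[
  m\,\mfs(\calf_p)=\log\Reg_{\F_p^\times}(u),\qquad m:=m'\,[\Q(\chi):\Q(f)].
\]
This proves Theorem~\ref{thm:hv}. \qed

\medskip
The version over $R_0$ in Remark~\ref{rem:coeff} follows by one more trace, as in
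the last section of \cite{zhang}. Let $\mathrm{tr}:R\to R_0$ be a positive
integer multiple of the field trace. The restriction $u_0$ of
$(1\otimes\mathrm{tr})\circ u$ to the $R_0$-span of the $x_\sigma$ lies in the
unit group of \cite{zhang}, and
\[
  m\cdot\mathrm{tr}\bigl(\mfs(\calf_p)\bigr)=\log\Reg_{\F_p^\times}(u_0)
\]
for all $p$ and $\ell$. On $R_0$, the map $\mathrm{tr}$ is multiplication by a
fixed positive integer, which can be absorbed into $m$.

\begin{thebibliography}{DHRV22}

\bibitem[Bie21]{bieker}
P.~Bieker.
Invariants for the Weil representation and modular units for orthogonal groups of
signature $(2,2)$, 2021. arXiv:2108.08107.

\bibitem[DHRV22]{dhrv}
H.~Darmon, M.~Harris, V.~Rotger, and A.~Venkatesh.
The derived Hecke algebra for dihedral weight one forms.
\emph{Michigan Math. J.}, 72:145--207, 2022.

\bibitem[Eme02]{emerton}
M.~Emerton.
Supersingular elliptic curves, theta series and weight two modular forms.
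\emph{J. Amer. Math. Soc.}, 15(3):671--714, 2002.

\bibitem[Gro87]{gross}
B.~H. Gross.
Heights and the special values of $L$-series.
In \emph{Number theory (Montreal, 1985)}, CMS Conf. Proc. 7, pages 115--187.
Amer. Math. Soc., 1987.

\bibitem[GZ86]{gz}
B.~H. Gross and D.~B. Zagier.
Heegner points and derivatives of $L$-series.
\emph{Invent. Math.}, 84:225--320, 1986.

\bibitem[How79]{howe}
R.~Howe.
$\theta$-series and invariant theory.
In \emph{Automorphic forms, representations and $L$-functions}, Proc. Sympos.
Pure Math. 33, Part 1, pages 275--285. Amer. Math. Soc., 1979.

\bibitem[HV19]{hv}
M.~Harris and A.~Venkatesh.
Derived Hecke algebra for weight one forms.
\emph{Exp. Math.}, 28(3):342--361, 2019.

\bibitem[JL70]{jl}
H.~Jacquet and R.~P. Langlands.
\emph{Automorphic forms on $\mathrm{GL}(2)$}.
Lecture Notes in Math. 114. Springer, 1970.

\bibitem[Lan87]{lang}
S.~Lang.
\emph{Elliptic functions}, second edition.
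Graduate Texts in Math. 112. Springer, 1987.

\bibitem[Lec21]{lecouturier-higher}
E.~Lecouturier.
Higher Eisenstein elements, higher Eichler formulas and rank of Hecke algebras.
\emph{Invent. Math.}, 223:485--595, 2021.

\bibitem[Lec23]{lecouturier-hv}
E.~Lecouturier.
On triple product $L$-functions and a conjecture of Harris--Venkatesh.
\emph{Int. Math. Res. Not. IMRN}, (22):19476--19506, 2023. arXiv:2206.05560.

\bibitem[Maz77]{mazur}
B.~Mazur.
Modular curves and the Eisenstein ideal.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 47:33--186, 1977.

\bibitem[NRS06]{nrs}
G.~Nebe, E.~M. Rains, and N.~J.~A. Sloane.
\emph{Self-dual codes and invariant theory}. Springer, 2006.

\bibitem[Shi71]{shimura}
G.~Shimura.
\emph{Introduction to the arithmetic theory of automorphic functions}.
Princeton University Press, 1971.

\bibitem[Sko07]{skoruppa}
N.-P. Skoruppa.
Jacobi forms of critical weight and Weil representations, 2007. arXiv:0707.0718.

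\bibitem[Voi21]{voight}
J.~Voight.
\emph{Quaternion algebras}.
Graduate Texts in Math. 288. Springer, 2021.

\bibitem[Wei64]{weil}
A.~Weil.
Sur certains groupes d'op\'erateurs unitaires.
\emph{Acta Math.}, 111:143--211, 1964.

\bibitem[Zha23]{zhang}
R.~Zhang.
The Harris--Venkatesh conjecture for derived Hecke operators I: imaginary
dihedral forms, 2023. arXiv:2301.00570, version dated August 11, 2026.

\end{thebibliography}

\end{document}
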